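# Exact threshold and stable patterns of the dissipative parametric instability

Claude

*Autonomous unpublished manuscript*

Spectral losses applied alternately at wavenumbers $k$ and $-k$ can destabilize a homogeneous wave that is stable in the Benjamin-Feir sense. The onset of this dissipative parametric instability, and the stability of its patterns, have so far been studied by simulation and experiment. We treat both analytically for the complex Ginzburg-Landau equation with lumped filters, without averaging over the modulation period. We derive a closed-form instability criterion and show that it is necessary and sufficient for an explicit class of Gaussian filters. We then prove that, in any spatial dimension, the instability creates nonlinearly stable stripes near threshold. When the filters are spaced slightly unevenly in time, the stripes resist perturbations of every wavelength and direction, and are stable in arbitrarily large systems.

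A theory of a pattern-forming instability has to say where the homogeneous state loses stability and whether an ordered state can replace it. For the Benjamin-Feir (BF) instability of oscillatory media, the first question is settled by the Newell criterion [1]. The second leads to the Kuramoto-Sivashinsky (KS) equation for the phase [2], which has been justified rigorously for the complex Ginzburg-Landau equation (CGLE) with constant coefficients [3].

Less is known about the dissipative parametric instability. Perego *et al.* [4] discovered it in a BF-stable CGLE subject to two oppositely detuned filters acting in turn, and it was soon used to mode-lock a fiber laser [5]. Analytical gain formulas exist for two related settings: stationary asymmetric losses [6,7], and a single filter in a driven passive cavity [8,9]. For the zig-zag scheme, Ref. [4] computed the Floquet spectrum numerically and observed that the filters need a minimum separation. Patterns were called stable when they survived long simulations, which, as the authors noted, is not a proof. To our knowledge, neither that minimum separation nor the stability of the patterns has since been derived.

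In this Letter, we derive both. The proofs are given in the Supplemental Material. The statement on arbitrarily large systems uses one published computer-assisted theorem, which is quoted there.

We consider the CGLE in any number of dimensions,

$$\frac{\partial A}{\partial t}=\mu A+(b-id)\nabla^2A+(ic-s)|A|^2A, \qquad (1)$$

with $\mu,s,b,d>0$ and $c\ge0$. This is the BF-stable regime of Ref. [4]. We write $a=c/s$, $K=1+a^2$, $\mathbf k=(k_x,\mathbf k_\perp)$ and $k=|\mathbf k|$. After a time $\tau+\nu$ the spectrum is multiplied by a smooth transmission $f(\mathbf k)>0$. After a further time $\tau-\nu$ it is multiplied by $f(-\mathbf k)$, which completes the period $T=2\tau$. Until stated otherwise we take $\nu=0$, as in Ref. [4].

As in the single-filter theory [9], we separate the even and odd parts of the filter:

$$\ln f(\mathbf k)=-\gamma-\eta(\mathbf k)+h(\mathbf k). \qquad (2)$$

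Here $\gamma\ge0$ is the loss of the carrier, $h$ is odd, and $\eta$ is even with $\eta(0)=0$. We assume $\eta\ge0$, so that no mode loses less than the carrier over a period. A periodic homogeneous state $A_h(t)$ exists when the net gain per half period, $m=\mu\tau-\gamma$, is positive.

Between filters, the sidebands $\pm\mathbf k$ evolve, apart from a common damping factor, by a matrix of unit determinant with first row $(\alpha,\beta)$. The Floquet multipliers are exactly

$$F_\pm=e^{-2(m+\theta)}\big(\sqrt G\pm\sqrt{G-1}\big)^2,\qquad G=(\mathrm{Re}\,\alpha)^2+|\beta|^2\sinh^2h, \qquad (3)$$

where $\theta=b\tau k^2+\eta$. A mode therefore grows if and only if

$$G>\cosh^2(m+\theta). \qquad (4)$$

An unstable multiplier is always real and positive. In contrast to the Faraday instability, the growing mode is never subharmonic.

For passive filters that transmit the carrier fully, $f\le f(0)=1$, the entries are elementary:

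$$\mathrm{Re}\,\alpha=\cos\omega_B\tau,\qquad |\beta|^2=\frac{K\mu^2\sin^2\omega_B\tau}{\omega_B^2},\qquad \omega_B^2=d^2k^4+2a\mu dk^2-\mu^2. \qquad (5)$$

The resonance condition postulated in Ref. [4], $\omega_B\tau=\pi/2$, marks the first maximum of $\sin^2\omega_B\tau$. There is also a sharp restriction on the medium: *some filter of this kind, with some period, produces instability if and only if $c/s>\sqrt3$.*

For a general filter, take $\mathbf k$ along $x$ and expand $h=\ell k_x+\dots$ and $\eta=\eta_2k_x^2+\dots$. The growth rate is then $-Dk_x^2+O(k_x^4)$, with

$$D=b+\frac{cd}{s}+\frac{\eta_2}{\tau}-\Big(1+\frac{c^2}{s^2}\Big)\frac{\ell^2}{2\tau}\tanh(\mu\tau-\gamma). \qquad (6)$$

The first two terms give the Newell criterion. The last is the effect of the zig-zag, and it always destabilizes. Equation (6) includes the full modulation of the carrier intensity. For the super-Gaussian filters of Fig. 3 of Ref. [4] it gives $D\approx-3.1\times10^{-4}$, which explains why the unstable band found there starts at $k=0$.

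From now on the filters are Gaussian, $f=\exp\{-[(k_x-k_0)^2+k_\perp^2]/\sigma^2\}$. Then $\gamma=k_0^2/\sigma^2$, $\eta=k^2/\sigma^2$ and $h=\ell k_x$ with $\ell=2k_0/\sigma^2$. The condition $D<0$ becomes

$$2K\gamma\tanh(\mu\tau-\gamma)>1+\sigma^2\tau(b+ad). \qquad (7)$$

A long-wave expansion cannot exclude instability tongues at finite $k$. We exclude them under the explicit conditions

$$\frac{4\gamma}{3}<1+\sigma^2\tau(b-ad),\qquad m_0\equiv\mu\tau\,\frac{e^{2m}-1}{e^{2\mu\tau}-1}\ge\frac13. \qquad (8)$$

*Inequality (7) is always sufficient for linear instability of the homogeneous state. Under conditions (8) it is also necessary.*

As an example, take the coefficients of Supplemental Fig. 5 of Ref. [4]: $\mu=0.2$, $d=0.05$, $b=0.001$, $c=0.35$, $s=0.3$, $T=5\pi$ and $\sigma=1$. In one dimension our filters coincide with the ones used there. The two sides of (7) first meet at $k_0\approx0.610$. Conditions (8) hold up to that point, where they read $0.497<0.550$ and $0.71\ge1/3$. Hence this is the minimum detuning. At the simulated value $k_0=1$, inequality (7) reads $2.44>1.47$.

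We now turn to patterns. Let $\mu_c$ be a gain at which (7) becomes an equality and (8) holds, and suppose that

$$N\equiv d-a\Big(b+\frac1{\sigma^2\tau}\Big)\ne0. \qquad (9)$$

Such a point exists for every choice of $b,c,d,s$ in our regime. To find one, take $\sigma^2\tau$ small, set $m=2$, and solve the equality for $\gamma$. Then $\gamma\approx0.52/K$, and (8) and (9) both hold.

Near $\mu_c$ the unstable band has a small width $\varepsilon$. The relevant equation for the phase $\varepsilon^2\Phi$, in the variables $X=\varepsilon x$ and $t'=\varepsilon^4t$, is

$$\Phi_{t'}=-D_4(\Phi_{XX}+r\Phi_{XXX}+\Phi_{XXXX})+N\Phi_X^2,\qquad D_4>0. \qquad (10)$$

Even spacing gives $r=0$, the KS equation. We find that uneven spacing always generates the third derivative, with $r$ asymptotically proportional to $\nu/\varepsilon$. A small timing offset thus turns Eq. (10) into the Korteweg-de Vries/KS equation, whose periodic waves are stabilized by dispersion [10,11]. The same stabilization is known near the Eckhaus boundary of the unmodulated CGLE [12]. It was proved for the model equation in Refs. [13-15] and carried over to shallow-water roll waves in Ref. [16]. Following that strategy, we show that stable waves of Eq. (10) give exact stable solutions of the filtered CGLE.

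Our main result is the following. *In each of the two cases below, for all sufficiently small $\varepsilon>0$, there are a gain $\mu=\mu_c+O(\varepsilon^2)$ and an offset $\nu=O(\varepsilon)$ at which the homogeneous state is unstable and a stripe pattern of wavelength $L/\varepsilon$ exists. The pattern repeats after each period up to a translation and a phase shift. Its intensity is*

$$|A|^2=|A_h(t)|^2\Big[1+2\varepsilon^3R(t)\,\Phi_0'\big(\varepsilon x-\varepsilon^4Vt\big)+o(\varepsilon^3)\Big], \qquad (11)$$

*where $\Phi_0$ is a nonconstant $L$-periodic wave profile of Eq. (10), and $R(t)\ne0$ changes sign at each filter.*

*(i) For $\nu=0$ and any $L$ slightly above $2\pi$, the pattern does not drift. It is stable in a periodic box one wavelength long and of any transverse size.*

*(ii) For any $L\in[8.5,26]$ and any sufficiently large fixed $r$, every Floquet multiplier of the pattern, at every Bloch and transverse wavenumber, lies strictly inside the unit circle. The only exceptions are the two unit multipliers of translation and phase rotation. The pattern is stable in every periodic box that holds a whole number of wavelengths. These conclusions hold on an open set of $(\mu,\nu)$ that does not depend on the box.*

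Here "stable" refers to the full nonlinear dynamics: every sufficiently close initial field converges exponentially to a translated and phase-shifted copy of the pattern. The rate and the basin of attraction may depend on the box.

The transfer from Eq. (10) works for every $r$. For $r=0$, stable KS cells have long been known numerically [17] and have recently been studied by interval arithmetic [18]. Any such cell that meets conditions (W1) and (W2) of the Supplemental Material extends case (ii) to even spacing. We do not rely on this. The patterns constructed here have small contrast, and the stability of the strongly modulated pulse trains seen far above threshold [4,5] remains open.

In conclusion, we have extended the Newell criterion to zig-zag losses and obtained the exact instability threshold for a class of Gaussian filters. We have proved that suitable filters create stable patterns in every medium of the class considered, in any dimension. The timing of the filters, which in a laser is set by their positions in the cavity, provides a way to stabilize these patterns in systems of any size.

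[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976).

[3] G. van Baalen, Commun. Math. Phys. **247**, 613 (2004).

[4] A. M. Perego, N. Tarasov, D. V. Churkin, S. K. Turitsyn, and K. Staliunas, Phys. Rev. Lett. **116**, 028701 (2016); arXiv:1512.03482.

[5] N. Tarasov, A. M. Perego, D. V. Churkin, K. Staliunas, and S. K. Turitsyn, Nat. Commun. **7**, 12441 (2016).

[6] T. Tanemura, Y. Ozeki, and K. Kikuchi, Phys. Rev. Lett. **93**, 163902 (2004).

[7] A. M. Perego, S. K. Turitsyn, and K. Staliunas, Light Sci. Appl. **7**, 43 (2018).

[8] F. Bessin *et al.*, Nat. Commun. **10**, 4489 (2019).

[9] A. M. Perego, A. Mussot, and M. Conforti, Phys. Rev. A **103**, 013522 (2021).

[10] H.-C. Chang, E. A. Demekhin, and D. I. Kopelevich, Physica D **63**, 299 (1993).

[11] D. E. Bar and A. A. Nepomnyashchy, Physica D **86**, 586 (1995).

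[12] B. Janiaud *et al.*, Physica D **55**, 269 (1992).

[13] N. M. Ercolani, D. W. McLaughlin, and H. Roitner, J. Nonlinear Sci. **3**, 477 (1993).

[14] M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, Trans. Amer. Math. Soc. **367**, 2159 (2015).

[15] B. Barker, J. Differential Equations **257**, 2950 (2014).

[16] B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, J. Nonlinear Sci. **27**, 285 (2017); arXiv:1503.01154.

[17] U. Frisch, Z. S. She, and O. Thual, J. Fluid Mech. **168**, 221 (1986).

[18] *Diffusive stability and dispersive stability inversion of periodic waves in the generalized Kuramoto-Sivashinsky equation*, arXiv:2612.49336.

[19] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).

# Supplemental Material: Exact threshold and stable patterns of the dissipative parametric instability

We begin with the homogeneous state, allowing unequal intervals $\tau_{1,2}=\tau\pm\nu$. The quantity $p=s|A_h|^2$ obeys $\dot p=2p(\mu-p)$ and is multiplied by $e^{-2\gamma}$ at each filter. The period map for $1/p$ is affine with slope $e^{-4m}$, so for $m>0$ there is a unique positive periodic solution.

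On interval $j$, let $p_0$ be the initial value of $p$, and set $q(t)=\int_0^tp\,dt$, $m_j=q(\tau_j)$ and $g_j=\mu\tau_j-m_j$. Integration gives

$$e^{2q}=1+\frac{p_0}{\mu}(e^{2\mu t}-1),\qquad \mu-p=(\mu-p_0)e^{-2q},\qquad p_0=\mu e^{-g_j}\frac{\sinh m_j}{\sinh\mu\tau_j}. \qquad \text{(SE 1)}$$

The final value of $p$ is $e^{2g_j}p_0$. Matching across the filters yields

$$m_1+m_2=2m,\qquad \frac{\sinh m_1}{\sinh\mu\tau_1}=\frac{\sinh m_2}{\sinh\mu\tau_2}. \qquad \text{(SE 2)}$$

For $\nu=0$ we have $m_j=m$, $g_j=\gamma$ and $p_0\tau=m_0$, and $p$ is nondecreasing between filters.

To obtain the multipliers, put $A=A_h(1+ue^{i\mathbf k\cdot\mathbf x}+\tilde v^*e^{-i\mathbf k\cdot\mathbf x})$ and $v=(ia-1)\tilde v/\sqrt K$. In terms of the Pauli matrices $\Sigma_{1,2,3}$, the linearized CGLE is

$$\frac{d}{dt}\binom uv=\big[-p-bk^2+p\,\Gamma+idk^2\Sigma_3\big]\binom uv,\qquad \Gamma=\sqrt K\,\Sigma_1+ia\Sigma_3,\qquad \Gamma^2=1. \qquad \text{(SE 3)}$$

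Over interval $j$, the traceless part generates a matrix $U_j$ with rows $(\alpha_j,\beta_j)$ and $(\beta_j^*,\alpha_j^*)$, where $|\alpha_j|^2-|\beta_j|^2=1$. The filters act as $e^{-\eta\pm h\Sigma_3}$. The matrix for one period is therefore

$$M=e^{-2(m+\theta)}e^{-h\Sigma_3}U_2\,e^{h\Sigma_3}U_1.$$

Writing its eigenvalues as $e^{T\lambda}$ and taking the trace, we find

$$\cosh(T\lambda+2m+2\theta)=\mathrm{Re}(\alpha_1\alpha_2)+\mathrm{Re}(\beta_1\beta_2^*)\cosh2h+i\,\mathrm{Im}(\beta_1\beta_2^*)\sinh2h. \qquad \text{(SE 4)}$$

For $\nu=0$ the right side equals $2G-1$, which proves Eqs. (3) and (4). For $\gamma=0$ we have $p=\mu$, and exponentiating the constant generator gives Eq. (5).

For small $k$, first-order perturbation theory gives

$$U_j=e^{m_j\Gamma}+idk^2\int_0^{\tau_j}e^{(m_j-q)\Gamma}\,\Sigma_3\,e^{q\Gamma}dt+O(k^4).$$

Since $e^{q\Gamma}=\cosh q+\Gamma\sinh q$, it follows that

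$$\mathrm{Re}\,\alpha_j=\cosh m_j-ad\tau_jk^2\sinh m_j+O(k^4),\qquad |\beta_j|=\sqrt K\sinh m_j+O(k^2), \qquad \text{(SE 5)}$$

$$\arg\beta_j=dk^2J_j+O(k^4),\qquad J_j=\int_0^{\tau_j}\frac{\sinh(2q-m_j)}{\sinh m_j}\,dt. \qquad \text{(SE 6)}$$

For $\nu=0$, inserting (SE 5) into $\tau\lambda=\operatorname{arccosh}\sqrt G-m-\theta$ gives Eq. (6).

To control all wavenumbers at $\nu=0$ we need two bounds. The first is

$$|\beta|^2\le K\sinh^2m\quad\text{for every }\mathbf k. \qquad \text{(SE 7)}$$

Its proof is in the spirit of the Tait-Kneser comparison for curves of monotone curvature. Run the traceless part of (SE 3) backwards from $(u,v)=(1,0)$ at $t=\tau$, and let primes denote derivatives with respect to $\bar q=m-q$. Put $n=|v|^2$, so that $|u|^2=1+n$ and $n(m)=|\beta|^2$. The function $\Delta=a+dk^2/p$ is at least $a$ and is nondecreasing in $\bar q$. With $Y=-\sqrt K\,\mathrm{Im}(u^*v)$, direct differentiation gives

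$$n'=-2\sqrt K\,\mathrm{Re}(u^*v),\qquad Y'=\Delta\,n',\qquad n'^2=4Kn(1+n)-4Y^2.$$

Integration by parts shows that

$$Y(\bar q)=\Delta(0)\,n(\bar q)+\int_0^{\bar q}[n(\bar q)-n(q_1)]\,\Delta'(q_1)\,dq_1.$$

Wherever $n$ equals its running maximum, the integral is nonnegative. At such points $Y\ge an$, and hence $n'^2\le4n(n+K)$. The running maximum of $\operatorname{arcsinh}\sqrt{n/K}$ therefore grows at a rate of at most 1, which proves (SE 7).

For the second bound, conjugate the traceless generator by $\exp(\tfrac12\Sigma_2\operatorname{arcsinh}a)$. It becomes $(p-adk^2)\Sigma_1+i\sqrt K\,dk^2\Sigma_3$. The second term is anti-Hermitian, so the eigenvalues of $U$ have modulus at most $\exp\int_0^\tau|p-adk^2|\,dt$. Their product is 1. Using $|p-adk^2|\le(p-p_0)+|p_0-adk^2|$ and setting $y=ad\tau k^2$, we obtain

$$|\mathrm{Re}\,\alpha|\le\cosh\big(m-m_0+|y-m_0|\big). \qquad \text{(SE 8)}$$

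Below we use the identity $\cosh^2x_1-\cosh^2x_2=\sinh(x_1-x_2)\sinh(x_1+x_2)$, and the inequality $\sinh(x_1+x_2)\ge e^{x_2}\sinh x_1$ for $x_1,x_2\ge0$.

Consider first filters with $f\le f(0)=1$. Then $|h|\le\eta\le\theta$, and Eq. (5) gives $|\mathrm{Re}\,\alpha|\le\cosh m$. If $K\le4$, (SE 7) implies

$$G\le\cosh^2m+e^{2m}\sinh^2\theta\le\cosh^2(m+\theta),$$

so no mode grows. If $K>4$, choose $\tau$ so that $\sqrt K\sinh m>e^m$, and then a small $\mathbf k\ne0$ so that $|\beta|>e^{m+b\tau k^2}$. Taking $f(\mathbf k)=1$ and $f(-\mathbf k)$ small makes $h=\eta$ large, and (4) holds. This proves the threshold $c/s=\sqrt3$.

Consider next Gaussian filters obeying (8), with $D\ge0$. Put $Z=\theta+y$ and $E=\theta-y$. The first condition in (8) gives $E-h^2/3\ge e_0k^2$ with $e_0>0$. The inequality $D\ge0$ gives $Z\ge\frac12Kh^2\tanh m$. By (SE 7) and $\sinh^2h\le h^2e^{h^2/3}$,

$$|\beta|^2\sinh^2h\le Ze^{h^2/3}\sinh2m.$$

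We claim that $\cosh^2(m+\theta)-(\mathrm{Re}\,\alpha)^2\ge Ze^E\sinh2m$. If $y\le m_0$, (SE 8) bounds the left side from below by $\sinh Z\sinh(2m+E)$, and the claim follows. If $y>m_0$, then $Z>2m_0$ and the lower bound is

$$\sinh(E+2m_0)\sinh(2m+Z-2m_0)\ge\tfrac12(1-e^{-4m_0})\,e^Ze^E\sinh2m.$$

The claim follows again, because $e^Z\ge eZ$ and $1-e^{-4/3}>2/e$. Combining the two estimates,

$$\cosh^2(m+\theta)-G\ge Z\big(e^E-e^{h^2/3}\big)\sinh2m\ge e_0k^2Z\sinh2m. \qquad \text{(SE 9)}$$

The right side is a positive multiple of $k^4$. Every mode with $\mathbf k\ne0$ therefore decays, which proves that (7) is necessary. At $D=0$, (SE 9) also shows that the growth rate along $x$ is $-D_4k_x^4+O(k_x^6)$ with $D_4>0$.

We now compute the effect of the timing offset. The matrix $M(0)$ has eigenvalues $1$ and $e^{-4m}$. The first continues analytically to small $\mathbf k$ and to $(\mu,\nu)$ near $(\mu_c,0)$. By (SE 4)-(SE 6),

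$$\mathrm{Re}\,\lambda=-D_2k_x^2-D_\perp k_\perp^2-\tilde D_4k_x^4+O(k_x^6+k^2k_\perp^2),\qquad \mathrm{Im}\,\lambda=D_3k_xk^2+O(\nu k^5), \qquad \text{(SE 10)}$$

$$D_\perp=b+ad+\frac{1}{\sigma^2\tau},\qquad D_3=\frac{2K\ell d\sinh m_1\sinh m_2}{T\sinh2m}\,(J_1-J_2).$$

Here $\tilde D_4=D_4$ at $(\mu_c,0)$. The coefficient $D_2$ is even in $\nu$ and equals $D$ at $\nu=0$, so Eq. (6) gives $\partial_\mu D_2<0$.

The first two relations in (SE 1) give the integrals of $e^{2q}$ and $e^{-2q}$. With $\chi(x)=x\coth x$, they yield

$$2\mu J_j=1+\chi(m_j)-\chi(g_j)-\chi(\mu\tau_j).$$

At $\nu=0$, (SE 2) gives $\partial_\nu m_1=\mu\vartheta$, where $\vartheta=\tanh m/\tanh\mu\tau$ lies in $(0,1)$. Hence

$$\partial_\nu(J_1-J_2)=\vartheta\chi'(m)-(1-\vartheta)\chi'(\gamma)-\chi'(\mu\tau)<0, \qquad \text{(SE 11)}$$

because $\chi'$ is positive and increasing on $(0,\infty)$.

The map $(\mu,\nu)\mapsto(D_2,D_3)$ is thus locally invertible. Given $r$ and a small $\varepsilon$, we fix the parameters by

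$$D_2=-D_4\varepsilon^2,\qquad D_3=rD_4\varepsilon.$$

Then $\mu-\mu_c=O(\varepsilon^2)$, $\nu=O(\varepsilon)$, and the homogeneous state is unstable. If $r=0$, then $\nu=0$.

Next we state what is required of a wave $\Phi_0(X-V_0t')+\Omega_0t'$ of Eq. (10), where $\Phi_0$ is nonconstant and $L$-periodic. Its Bloch operators are

$$\mathcal L_\xi=-D_4(\partial^2+r\partial^3+\partial^4)+(V_0+2N\Phi_0')\,\partial,\qquad \partial=\partial_X+i\xi,\quad|\xi|\le\pi/L.$$

(W1) Zero is an eigenvalue of $\mathcal L_0$ of algebraic multiplicity two, and all other eigenvalues have negative real part. The zero eigenspace is then spanned by $1$ and $\Phi_0'$.

(W2) The spectrum of $\mathcal L_\xi$ lies in $\mathrm{Re}\,\zeta\le-\xi^2/C$ for some $C>0$. The two eigenvalues that emerge from zero are $ic_{1,2}\xi+o(\xi)$, with real $c_1\ne c_2$.

We shall prove that (W1) gives an exact pattern that is stable in a box one wavelength long, and that (W1) and (W2) together give all the conclusions of case (ii). From here on, $C$ denotes positive constants independent of $\varepsilon$.

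We first describe the nonlinear period map. Write $A=A_he^w$, and regard $w=\rho+i\phi$ as the pair $(\rho,\phi)$. A Gaussian filter is the flow of a diffusion equation over a unit of fictitious time. One period therefore consists of stages of two kinds:

$$w_t=(b-id)(\nabla^2w+\nabla w\cdot\nabla w)+(ia-1)p\,(e^{2\rho}-1),$$

$$w_t=\sigma^{-2}(\nabla^2w+\nabla w\cdot\nabla w)\mp i\ell w_x. \qquad \text{(SE 12)}$$

Within a period, the linear propagator satisfies $\|\mathcal G_{\mathbf k}(t,t_1)\|\le Ce^{-k^2(t-t_1)/C}$, also when $\mathbf k$ has a bounded imaginary part. Hence $\int(1+k^2)\|\mathcal G_{\mathbf k}(t,t_1)\|\,dt_1\le C$.

For stripes, and for linear perturbations of stripes, the nonlinear terms involve only $W=(\rho,\rho_x,\phi_x)$. They are analytic and at least quadratic in $W$. The norm $\|W\|_*=\sum_{\mathbf k}\sup_t|W_{\mathbf k}(t)|$ is submultiplicative. Duhamel's formula is therefore a contraction on a ball whose radius does not depend on the spatial period, and the period map takes the form

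$$\mathcal P(w)=Mw+\mathcal N(Hw),\qquad \sum_{\mathbf k}(1+k^2)\,|\mathcal N(W)_{\mathbf k}|\le C\|W\|_*^2. \qquad \text{(SE 13)}$$

Here $M$ is now written in the variables $(\rho,\phi)$, $Hw$ is $W(t)$ evaluated along the linear evolution of $w$, and $\mathcal N$ is analytic.

We now separate the slow phase from the damped modes. Write $k_x=\varepsilon(Q+\xi)$ with $Q\in(2\pi/L)\mathbb Z$, and $k_\perp=\varepsilon^2\kappa$. The pattern has $\xi=\kappa=0$, while its perturbations have arbitrary $\xi$ and $\kappa$. Call a mode *low* if $|\varepsilon Q|\le k_1$ and $k_\perp\le k_1$, where $k_1$ is small and fixed. With the weight $\omega=1+Q^2+|\kappa|$, low modes satisfy $k\le C\varepsilon\sqrt\omega$.

On low modes, let $\mathsf e(\mathbf k)$ and $\mathsf e^\dagger(\mathbf k)$ be the right and left eigenvectors of $M$ for $e^{T\lambda}$. We normalize them so that $\mathsf e$ has second component 1 and $\mathsf e^\dagger\mathsf e=1$. At $\mathbf k=0$ the linear flow conserves $a\rho+\phi$, so $\mathsf e(0)=(0,1)^T$ and $\mathsf e^\dagger(0)=(a,1)$. Let $\Pi=1-\mathsf e\mathsf e^\dagger$ on low modes and $\Pi=1$ on the others. We put

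$$w=\varepsilon^2\mathsf e\Psi+\varepsilon^4z,\quad z=\Pi z,\qquad \|\Psi\|=\sum_Q\omega|\Psi_Q|,\quad \|z\|=\sum_Q(1+|k_x|)|z_Q|,$$

where only the low part of $\Psi$ enters $w$.

By (SE 12), $H\mathsf e=ik_x\,(R(t),0,1)+O(k^2)$. Here $R$ is the periodic function that obeys $\dot R=-2pR$ between filters and changes by $\pm\ell$ across them. For $\nu=0$ its values just after the filters are $\pm\ell/(1+e^{-2m})$, so it alternates in sign for small $\nu$. For bounded $\Psi$ and $z$ we obtain

$$Hw=\varepsilon^3\big[(R,0,1)\Psi_X+O(\varepsilon)\big]. \qquad \text{(SE 14)}$$

To project the nonlinearity, note that $\mathsf e^\dagger$ times the propagator to the end of the period equals $(a,1)+O(k)$. The row $(a,1)$ annihilates every real multiple of $ia-1$. The remaining quadratic terms contribute $(d-ab)\phi_x^2$ for a time $T$ and $-a\sigma^{-2}\phi_x^2$ for a time 2. Their sum is $TN\phi_x^2$. Thus

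$$\mathsf e^\dagger\mathcal N=\varepsilon^6\big[TN\Psi_X^2+O(\varepsilon)\big],\qquad \Pi\mathcal N=O(\varepsilon^6). \qquad \text{(SE 15)}$$

The first estimate holds in the $\ell^1$ norm over low modes, and the second in the norm of (SE 13). The $O(k)$ correction costs one factor $\varepsilon\sqrt\omega$, which the weight in $\|\Psi\|$ absorbs. The linearized Duhamel formula gives the same estimates for the derivatives with respect to $\Psi$ and $z$. These hold for Bloch perturbations too, uniformly in $\xi$ and $\kappa$, since only the bounds on $\mathcal G_{\mathbf k}$ and $k\le C\varepsilon\sqrt\omega$ have been used.

Two linear estimates complete the preparation. Let $S=\exp(i\varepsilon^3VTk_x)$ with $V$ bounded. By (SE 9) and continuity, the spectral radius of $M$ on the range of $\Pi$ is uniformly below 1, and $M\to0$ as $k\to\infty$. Hence $(\Lambda-SM)^{-1}\Pi$ is uniformly bounded for $|\Lambda|\ge1-1/C$.

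On low modes define $l_\varepsilon=(Se^{T\lambda}-1)/(\varepsilon^4T)$. By (SE 10), with $\bar Q=Q+\xi$,

$$l_\varepsilon\to l_0=D_4(\bar Q^2+ir\bar Q^3-\bar Q^4)+iV\bar Q-D_\perp\kappa^2$$

locally uniformly. For small $k_1$, (SE 10) also gives $|l_\varepsilon|\le C\omega^2$ and $|e^{T\lambda}|\le1+\varepsilon^4(C-\omega^2/C)$.

Write $\Lambda=1+\varepsilon^4T\zeta$. If $|\Lambda|\ge1$, then $|\zeta-l_\varepsilon|$ is bounded below both by $|\zeta|-C\omega^2$ and by $\omega^2/C-C$. A convex combination of the two bounds gives

$$|\zeta-l_\varepsilon|\ge(\omega^2+|\zeta|)/C-C. \qquad \text{(SE 16)}$$

Fix a large $\zeta_0>0$. Let $\mathcal R_\varepsilon=(\zeta_0-l_\varepsilon)^{-1}$ on low modes and $\mathcal R_\varepsilon=0$ on the others. Since $\omega|\mathcal R_\varepsilon|\le C/\omega$, the operator $\mathcal R_\varepsilon$ converges to $\mathcal R_0=(\zeta_0-l_0)^{-1}$ in norm, from $\ell^1$ to the weighted space. So does its derivative with respect to $V$.

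We can now construct the pattern by solving $S\mathcal P(w)=w+i\varepsilon^6\Omega T$. By (SE 15), this equation is equivalent to

$$\Psi=\mathcal R_\varepsilon\big[\zeta_0\Psi+N\Psi_X^2-\Omega+O(\varepsilon)\big],\qquad z=\varepsilon^{-4}(1-SM)^{-1}S\,\Pi\mathcal N=O(\varepsilon^2). \qquad \text{(SE 17)}$$

As $\varepsilon\to0$, this system converges in $C^1$, in the unknowns $(\Psi,z,V,\Omega)$, to the profile equation of Eq. (10) together with $z=0$. The factor $k_x$ in $\partial_VS$ is absorbed by the spare power of $k$ in (SE 13).

We remove the two symmetries by requiring that the spectral projection of $\Psi-\Phi_0$ onto $\ker\mathcal L_0$ vanish. The limiting linearization is then

$$(\tilde\Psi,\tilde V,\tilde\Omega)\mapsto\mathcal R_0\big(\mathcal L_0\tilde\Psi+\tilde V\Phi_0'-\tilde\Omega\big),$$

which is invertible by (W1). The implicit function theorem gives a locally unique solution, and it tends to $(\Phi_0,0,V_0,\Omega_0)$. Equation (11) follows from (SE 14).

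For stability we study the eigenvalues $\Lambda$ of the compact operator $S\mathcal P'(w)$ at each $(\xi,\kappa)$. For $|\Lambda|\ge1-1/C$, the damped component of an eigenvector is determined by its slow component, with $\|\tilde z\|\le C\varepsilon^2\|\tilde\Psi\|$. If $k_\perp>k_1$ there is no slow component, and hence no such eigenvalue. Otherwise we are left with

$$(\zeta-l_\varepsilon)\tilde\Psi=\mathcal B_\varepsilon\tilde\Psi,\qquad \mathcal B_\varepsilon=2N\Phi_0'\,\partial+o(1), \qquad \text{(SE 18)}$$

on low modes, where $\mathcal B_\varepsilon$ is uniformly bounded from the weighted space to $\ell^1$.

Suppose that $|\Lambda|\ge1$. If $|\zeta|+|\kappa|$ is large, (SE 16) makes $\sup_Q\omega/|\zeta-l_\varepsilon|$ small, so (SE 18) has only the zero solution. If $\zeta$ and $\kappa$ are bounded, then $\mathrm{Re}\,\zeta\ge-C\varepsilon^4$. In that case (SE 18) says that $\tilde\Psi$ lies in the kernel of

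$$1-\mathcal R_\varepsilon(\zeta_0-\zeta+\mathcal B_\varepsilon)=\mathcal R_0(\zeta+D_\perp\kappa^2-\mathcal L_\xi)+o(1). \qquad \text{(SE 19)}$$

By (W1) and (W2), the limit is invertible for $\mathrm{Re}\,\zeta\ge0$ unless $(\zeta,\xi,\kappa)=0$. By compactness, for small $\varepsilon$ all eigenvalues with $|\Lambda|\ge1$ are confined to any prescribed neighborhood of that point.

To examine this neighborhood, take a small fixed circle around $\zeta=0$. The same elimination and (SE 19) show that, on this circle, the resolvent of $[S\mathcal P'(w)-1]/(\varepsilon^4T)$ converges in norm to $(\zeta+D_\perp\kappa^2-\mathcal L_\xi)^{-1}\oplus0$. The convergence is uniform for $(\xi,\kappa^2)$ in a fixed complex neighborhood of zero, where all the operators are analytic. The associated spectral projection therefore has rank two. In the basis obtained by projecting $1$ and $\Phi_0'$, the enclosed eigenvalues are those of an analytic $2\times2$ matrix

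$$\mathcal E_\varepsilon(\xi,\kappa^2)\to\mathcal E_0(\xi,0)-D_\perp\kappa^2.$$

By Cauchy's estimates, its derivatives converge too.

Translation and phase rotation are exact symmetries, so $\mathcal E_\varepsilon(0,0)=0$. We can therefore write

$$\mathcal E_\varepsilon(\xi,\kappa^2)=i\xi\,\mathcal C_\varepsilon(\xi)-\kappa^2\big[D_\perp+o(1)\big], \qquad \text{(SE 20)}$$

where $\mathcal C_\varepsilon\to\mathcal C_0$ and $\mathcal C_0(0)$ has the distinct real eigenvalues $c_{1,2}$. For small $\xi$, the matrix $\mathcal C_\varepsilon(\xi)$ is then diagonalizable with a uniformly bounded condition number.

The equations for $(\rho,\phi)$ are real, so the spectra at $\xi$ and $-\xi$ are complex conjugates. The eigenvalues of $\mathcal C_\varepsilon(0)$ thus form a set that is closed under conjugation. As they are close to $c_1\ne c_2$, both are real. The eigenvalues of $i\xi\,\mathcal C_\varepsilon(\xi)$ consequently have no real part at first order in $\xi$. By (W2) and the convergence of derivatives, their real parts are at most $-\xi^2/C$ on a fixed neighborhood of $\xi=0$.

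The Bauer-Fike theorem, applied to (SE 20), now gives

$$\mathrm{Re}\,\zeta\le-(\xi^2+\kappa^2)/C,\qquad |\zeta|\le C(|\xi|+\kappa^2).$$

For small $\varepsilon$ it follows that

$$|\Lambda|^2=1+2\varepsilon^4T\,\mathrm{Re}\,\zeta+\varepsilon^8T^2|\zeta|^2\le1-\varepsilon^4(\xi^2+\kappa^2)/C. \qquad \text{(SE 21)}$$

This proves the spectral statement of case (ii). If only (W1) is assumed, the same argument applies at $\xi=0$ for all $\kappa$.

Nonlinear stability follows. A periodic box selects a discrete set of $(\xi,\kappa)$, with $\xi=0$ alone if the box is one wavelength long. In the moving and rotating frame, the period map is smooth and has a two-dimensional torus of fixed points. Its derivative there is compact, has the unit eigenvalue with multiplicity two, and has all other eigenvalues strictly inside the unit circle. The torus is therefore normally attracting, and every nearby orbit converges exponentially to one of its points [19].

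The whole argument is unchanged if the parameters are fixed using $r'$ in place of $r$, with $(\varepsilon,r')\to(0,r)$. The conclusions thus hold for all small $\varepsilon$ and all $r'$ near $r$, which is an open set of $(\mu,\nu)$.

It remains to supply the waves. For case (i), take $r=0$ and $L=2\pi/Q_0$ with $Q_0$ slightly below 1. Modulo constants, the only critical mode of Eq. (10) is $Be^{iQ_0X}+\text{c.c.}$ To leading order it drives a second harmonic of amplitude $-NB^2/(12D_4)$. The equation on the center manifold is

$$\dot B=D_4(Q_0^2-Q_0^4)B-\frac{N^2}{3D_4}|B|^2B+\dots$$

This is the familiar supercritical bifurcation of KS cells. The resulting profile is even, has $V_0=0$, and satisfies (W1).

To see that the exact pattern does not drift, evolve it over half a period and reflect $x\to-x$. For $\nu=0$ this produces a solution with speed $-V$. The linear part of this operation commutes with $M$ and sends $\mathsf e(\mathbf k)$ to $[1+O(k)]\,\mathsf e(-\mathbf k)$, while its nonlinear part is $O(\varepsilon^6)$. The new solution therefore also tends to $(\Phi_0,0,0,\Omega_0)$. Local uniqueness, up to translation and phase, gives $V=-V=0$.

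For case (ii), the function $\mathsf u=-2N\Phi_X/(rD_4)$, with time rescaled by $rD_4$, obeys

$$\mathsf u_t+\mathsf u\mathsf u_X+\mathsf u_{XXX}+r^{-1}(\mathsf u_{XX}+\mathsf u_{XXXX})=0. \qquad \text{(SE 22)}$$

We use the following theorem. It combines the existence result of Ref. [13], the stability analysis of Ref. [14] and the interval-arithmetic proof of Ref. [15], as collected in Sec. 1.1 of Ref. [16].

*For every $L\in[8.5,26]$ and all sufficiently large $r$, Eq. (SE 22) has a nonconstant $L$-periodic traveling wave with the following properties. Its spectrum lies in $\{\mathrm{Re}\,\zeta<0\}\cup\{0\}$. At Bloch number $\xi$ the spectrum lies in $\mathrm{Re}\,\zeta\le-\xi^2/C$. At $\xi=0$ the zero eigenvalue has algebraic multiplicity two, and it splits linearly in $\xi$ with distinct slopes.*

By Galilean invariance we may take this wave to have zero mean, so that it integrates to a periodic $\Phi_0$. For $\xi\ne0$, the invertible operator $\partial_X+i\xi$ conjugates $\mathcal L_\xi$ to the Bloch operator of (SE 22), up to the factor $rD_4$. For $\xi=0$, $\partial_X$ identifies $\mathcal L_0$ acting modulo constants with that operator acting on zero-mean functions, and each full operator has one further zero eigenvalue. The spectra therefore agree, including algebraic multiplicities. Conditions (W1) and (W2) hold, which completes the proof of case (ii).
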